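\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,url}
\usepackage[utf8]{inputenc}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\gerp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\title{A short proof of the effective multiplicative independence of three singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bilu, Gun and Tron proved that three distinct non-zero singular moduli $x,y,z$ can satisfy ${x^my^nz^r\in\Q^\times}$, with non-zero integer exponents, only if their discriminants are smaller than $10^{10}$ in absolute value. We give a short proof of their theorem, with the same bound. An involution of a ring class field forces two of the exponents to coincide, and the relation that remains is refuted by comparing absolute values at three embeddings. The argument uses no heights and no bounds for the exponents, and it requires no new machine computation.
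\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

By a \textit{singular modulus} we mean a value ${x=j(\tau)}$ of the modular invariant at an imaginary quadratic point~$\tau$ of the upper half-plane. Its \textit{discriminant}~$\Delta_x$ is that of the primitive integral quadratic equation satisfied by~$\tau$. The singular moduli with a fixed discriminant~$\Delta$ make up one conjugacy class over~$\Q$, whose size is the class number $h(\Delta)$. Our reference for this theory is~\cite{Co13}.

Multiplicative relations among singular moduli were studied by Pila and Tsimerman~\cite{PT17}. Using Siegel's ineffective class number bound, they showed that there are only finitely many minimal dependent tuples of each length. Explicit results began with the equation ${xy\in\Q^\times}$, solved by Bilu, Luca and Pizarro-Madariaga~\cite{BLP16}. Riffaut~\cite{Ri19} allowed arbitrary exponents on the two factors, and Fowler~\cite{Fo20,Fo23} treated three factors with a common exponent. Three factors with arbitrary exponents are the subject of the main theorem of Bilu, Gun and Tron~\cite{BGT26}, which we reprove here.

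\begin{theorem}[Bilu, Gun, Tron]
\label{thmain}
If three distinct non-zero singular moduli $x,y,z$ satisfy ${x^my^nz^r\in\Q^\times}$ for some non-zero integers $m,n,r$, then
$$
\max\{|\Delta_x|,|\Delta_y|,|\Delta_z|\}<10^{10}.
$$
\end{theorem}

Since the three singular moduli of a discriminant of class number~$3$ have a rational product, every proof must involve an effective lower bound for class numbers. Like the authors of~\cite{BGT26}, we take it from Watkins~\cite{Wa04}.

As far as we know, the proof in~\cite{BGT26} is the only one in the literature. It bounds the exponents by means of results of Masser and of Amoroso and Zannier, and so turns multiplicative relations into exact linear ones. It then goes through eight configurations of discriminants. This leads to more than 400 linear systems, and to several cases where further terms of the $q$-expansion of~$j$ are needed.

We need none of these steps. Our intermediate result is the following.

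\begin{theorem}
\label{thquot}
Let ${x\ne x'}$ and ${y\ne y'}$ be two pairs of conjugate singular moduli, with ${\max\{|\Delta_x|,|\Delta_y|\}\ge10^{10}}$. If
\begin{equation}
\label{equot}
(x/x')^m=(y/y')^n
\end{equation}
for some positive integers $m,n$, then ${x=y}$ and ${x'=y'}$.
\end{theorem}

This is a variant of \cite[Theorem~1.2]{BGT26}, which describes the field $\Q(x^my^n)$ and has the better threshold $10^8$. Our proof starts as theirs does. In the delicate case of discriminants~$\Delta$ and~$4\Delta$, however, a different choice of conjugate gives a contradiction from the leading term of~$j$ alone.

The main new observation enters in the passage to Theorem~\ref{thmain}. In a counterexample, two of the singular moduli, say~$y$ and~$z$, turn out to be conjugate. \textit{Any two conjugate singular moduli are exchanged by some automorphism}~$\iota$, and applying it gives
$$
(x/x^\iota)^m=(z/y)^{n-r}.
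$$
Hence ${n=r}$. Now $\log|x^\sigma|$ is an affine function of $\log|y^\sigma z^\sigma|$ as~$\sigma$ runs over the Galois group, and we exhibit three points of its graph which are not collinear.

Apart from textbook material, we quote two inequalities for the absolute value of a singular modulus~\cite{BFZ20,BMZ13}, Tatuzawa's theorem~\cite{Ta51}, and two published computer-assisted tables, due to Watkins~\cite{Wa04} and to Elsenhans, Kl\"uners and Nicolae~\cite{EKN20}. The last table replaces a computer search made in~\cite{BGT26}. Together with Tatuzawa's theorem, it serves only to exclude distinct CM fields. No result of~\cite{BGT26} is assumed, and the ideas that we take from there are credited where they occur.

\paragraph{Plan of the article}
Section~\ref{sprelim} contains the preliminaries. Theorem~\ref{thquot} is established in Section~\ref{squot}, and Theorem~\ref{thmain} is deduced in Section~\ref{smain}.

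\subsection{Notation and conventions}

Discriminants are negative. We write ${\Delta=Df^2}$ with~$D$ fundamental, $\calO_\Delta$ for the order of discriminant~$\Delta$, and $\Cl(\Delta)$ for its class group. To a singular modulus~$x$ we attach its fundamental discriminant~$D_x$ and
$$
h_x=h(\Delta_x),\qquad K_x=\Q(\sqrt{\Delta_x}),\qquad R_x=K_x(x).
$$
The field generated over~$\Q$ by all conjugates of~$x$ is called~$L_x$.

The number of primes dividing an integer~$N$ is $\omega(N)$, and $(\Delta/p)$ is the Kronecker symbol. An \textit{automorphism} is an element of $\Gal(\bar\Q/\Q)$, and automorphisms of number fields are tacitly extended to~$\bar\Q$. They act on the right, so that ${x^{\iota\sigma}=(x^\iota)^\sigma}$.

\section{Class groups, ring class fields, denominators}
\label{sprelim}

Much of this section is known in some form. We include proofs of the versions that we need.

\subsection{Class numbers and genera}

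For a positive integer~$\ell$, the group $\Cl(\Delta)$ is a quotient of $\Cl(\ell^2\Delta)$, and
\begin{equation}
\label{ecnf}
h(\ell^2\Delta)=\frac{h(\Delta)\Psi(\ell,\Delta)}{u},\qquad
\Psi(\ell,\Delta)=\prod_{p^k\|\ell}p^{k-1}\bigl(p-(\Delta/p)\bigr).
\end{equation}
Here the unit index ${u=[\calO_\Delta^\times:\calO_{\ell^2\Delta}^\times]}$ is at most~$3$, and equals~$1$ if ${\Delta<-4}$; see \cite[Corollary~7.28]{Co13}. Inspecting the factors of~$\Psi$, we find that
\begin{align}
\label{epsione}
\Psi(\ell,\Delta)=1\ &\Longrightarrow\ \ell=1,\ \text{ or }\ \ell=2\text{ and }\Delta\equiv1\bmod8;\\
\label{epsitwo}
\Psi(\ell,\Delta)=2\ &\Longrightarrow\
\begin{cases}
\ell\in\{2,4\}\text{ and }\Delta\not\equiv5\bmod8,\ \text{ or}\\
\ell\in\{3,6\}\text{ and }\Delta\equiv1\bmod3.
\end{cases}
\end{align}

The next statement is a crude form of \cite[Proposition~2.1]{BGT26}, weak enough to be checked by hand.

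\begin{proposition}
\label{pwatkins}
If ${|\Delta|\ge2\cdot10^8}$ then ${h(\Delta)>100}$.
\end{proposition}

\begin{proof}
Let ${\Delta=Df^2}$ have ${h(\Delta)\le100}$. Then ${h(D)\le100}$, and~\eqref{ecnf} gives ${h(D)\varphi(f)/u\le100}$. Watkins \cite[Table~4]{Wa04} proved the following bounds:
$$
\begin{array}{r|ccccc}
\text{if }h(D)\le&3&10&25&50&100\\
\hline
\text{then }|D|\le&907&13843&111763&462883&2383747
\end{array}
$$
They imply ${|D|\le1000(h(D)/u)^2}$ when ${D<-4}$, and this inequality is obvious for ${D=-3,-4}$. Since ${\varphi(f)\le300<\varphi(2310)}$, at most four primes divide~$f$, so that ${f\le(35/8)\varphi(f)}$. Therefore ${|\Delta|\le1000\cdot(35/8)^2\cdot100^2<2\cdot10^8}$.
\end{proof}

Let $g(\Delta)$ be the number of squares in $\Cl(\Delta)$, and let $\rho(\Delta)$ be the $2$-rank of this group. Thus ${h(\Delta)=2^{\rho(\Delta)}g(\Delta)}$ and ${g(\Delta)\le g(\ell^2\Delta)}$. By genus theory \cite[Proposition~3.11]{Co13},
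\begin{equation}
\label{egauss}
\rho(D)=\omega(D)-1,\qquad
\rho(\Delta)\le
\begin{cases}
\omega(\Delta)&\text{if }32\mid\Delta,\\
\omega(\Delta)-1&\text{otherwise}.
\end{cases}
\end{equation}
If ${(\Delta/p)=1}$ and~$\gerp$ is an ideal of~$\calO_\Delta$ of norm~$p$, then for ${k\ge1}$
\begin{equation}
\label{esplit}
\gerp^k\text{ is principal}\ \Longrightarrow\ |\Delta|\le4p^k,
\end{equation}
because a generator of~$\gerp^k$ is not in~$\Z$ and so has norm at least $|\Delta|/4$.

The following proposition is in the spirit of Weinberger~\cite{We73}. More precise classifications can be found in~\cite{Vo07} and \cite[Section~2]{BGT26}.

\begin{proposition}
\label{pgenera}
\begin{enumerate}
\item\label{iexc}
At most one fundamental discriminant~$D$ satisfies ${|D|>10^{20}}$ and ${g(D)\le2}$.
\item\label{inonexc}
If ${\Delta=Df^2}$ with ${|D|\le10^{20}}$ and ${g(\Delta)\le2}$, then ${\omega(\Delta)\le4+g(\Delta)}$.
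\end{enumerate}
\end{proposition}

\begin{proof}
Let ${0<\eta<1/2}$. By Tatuzawa \cite[Theorem~2]{Ta51}, the inequality ${L(1,(D/\cdot))>0.655\,\eta|D|^{-\eta}}$ fails for at most one fundamental~$D$ with ${|D|\ge\max\{e^{1/\eta},e^{11.2}\}}$. Take ${\eta=1/40}$. For ${|D|>10^{20}}$, with at most one exception, Dirichlet's class number formula gives
$$
h(D)>0.005|D|^{0.475}>5|D|^{1/4}>2^{\omega(D)},
$$
the last step because ${\prod_{p<16}2p^{-1/4}<5}$. Then ${g(D)>2}$ by~\eqref{egauss}, which proves item~\ref{iexc}.

For item~\ref{inonexc}, put ${g=g(\Delta)}$. According to \cite[Theorem~1]{EKN20}, a fundamental discriminant with ${|D|\le3.1\cdot10^{20}}$ satisfies ${|D|\le5460}$ if the exponent of $\Cl(D)$ divides~$2$, and ${|D|\le435435}$ if it divides~$4$. In our case the exponent divides $2g(D)$. The products of the first six and the first seven primes being $30030$ and $510510$, we obtain ${\omega(D)\le4+g(D)\le 4+g}$.

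So we may assume that some prime~$p$ divides~$f$ but not~$D$. For every such~$p$ we have ${\rho(Dp^2)\le\rho(D)+1}$ and ${g(Dp^2)\le g}$, and~\eqref{ecnf} yields
$$
p-(D/p)\le2ug/g(D).
$$
\begin{itemize}
\item If ${D\in\{-3,-4\}}$, then no prime factor of~$\Delta$ exceeds ${6g+1}$. There are at most ${4+g}$ such primes.
\item If ${D<-4}$ and ${g(D)<g}$, then ${g=2}$, ${p\le5}$ and ${|D|\le5460<7\cdot11\cdot13\cdot17}$. Hence ${\omega(\Delta)\le6}$.
\item If ${D<-4}$ and ${g(D)=g}$, then ${p\le3}$ and ${(D/p)=1}$. By~\eqref{esplit} we have ${|D|\le4\cdot3^4<5\cdot7\cdot11}$. Hence ${\omega(\Delta)\le4}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Ring class fields}

We recall some facts from \cite[\S9 and \S11]{Co13}. The field~$R_x$ is the ring class field of~$\calO_{\Delta_x}$. It is Galois over~$\Q$, and so contains~$L_x$. The group ${\Gal(R_x/K_x)\cong\Cl(\Delta_x)}$ permutes the conjugates of~$x$ simply transitively. Moreover \cite[Lemma~9.3]{Co13},
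\begin{equation}
\label{edihedral}
\text{if $\sigma$ is non-trivial on $K_x$, then $\sigma^2$ is trivial on $R_x$.}
\end{equation}

Two ring class fields of the same field~$K$, of conductors~$f$ and~$f'$, intersect in the ring class field of conductor $\gcd(f,f')$. Indeed, the ring class field of~$\calO$ corresponds to the group of id\`eles ${K^\times\C^\times\prod_p(\calO\otimes\Z_p)^\times}$, and at each~$p$ the order of conductor $\gcd(f,f')$ agrees with the bigger of the two given orders.

The next proposition is close to \cite[Section~4]{ABP15}. Its second item goes back to Andr\'e~\cite{An98} and Edixhoven~\cite{Ed98}.

\begin{proposition}
\label{pfields}
Let $x,y$ be singular moduli with ${x\in L_y}$ and ${x\notin\Q}$. Then ${h_x\mid h_y}$, and the following holds.
\begin{enumerate}
\item If ${K_x=K_y}$, there are a discriminant~$\Delta$ and coprime positive integers $e_x,e_y$ with
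\begin{equation}
\label{eexey}
\Delta_x=e_x^2\Delta,\quad\Delta_y=e_y^2\Delta,\qquad\Psi(e_x,\Delta)=1,\quad\Psi(e_y,\Delta)=h_y/h_x.
\end{equation}
\item If ${K_x\ne K_y}$, then ${g(\Delta_x)=1}$ and ${h_x\mid2^{\rho(\Delta_y)}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since~$x$ has a real conjugate, $\Q(x)$ does not contain~$K_y$. Hence ${H=\Gal(K_y(x)/K_y)}$ is a quotient of $\Cl(\Delta_y)$ of order~$h_x$.

If ${K_x=K_y}$, let~$\Delta$ be the discriminant whose conductor is the greatest common divisor of the two conductors. Its ring class field is ${R_x\cap R_y=R_x}$. Thus ${h(\Delta)=h_x>1}$, so ${\Delta<-4}$, and~\eqref{eexey} follows from~\eqref{ecnf}.

If ${K_x\ne K_y}$, the group $\Gal(\bar\Q/K_x)$ is generated by those of its elements which are non-trivial on~$K_y$. Their squares fix ${x\in R_y}$ by~\eqref{edihedral}. So the abelian group $\Gal(R_x/K_x)$ is killed by~$2$, that is, ${g(\Delta_x)=1}$. In the same way, $\Gal(\bar\Q/K_y)$ is generated by elements which are non-trivial on~$K_x$, and their squares fix ${x\in R_x}$. So~$H$ is killed by~$2$ as well, and its order divides $2^{\rho(\Delta_y)}$.
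\end{proof}

Let us call a singular modulus~$y$ \textit{large} if~$L_y$ contains a singular modulus~$w$ with ${|\Delta_w|\ge10^{10}}$. The point of this definition is that if~$x$ is large and ${x\in L_y}$, then~$y$ is large too.

\begin{corollary}
\label{clarge}
Let~$y$ be a large singular modulus, and~$x$ any singular modulus.
\begin{enumerate}
\item\label{isize} We have ${h_y>100}$ and ${|\Delta_y|>8\cdot10^6}$.
\item\label{iindex} If ${x\in L_y}$ and ${h_y\le2h_x}$, then ${K_x=K_y}$, so that~\eqref{eexey} holds.
\item\label{iequal} If ${L_x=L_y}$, then either ${\Delta_x=\Delta_y}$, or ${\{\Delta_x,\Delta_y\}=\{\Delta,4\Delta\}}$ with ${\Delta\equiv1\bmod8}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{pfields} to~$w$ and~$y$. By Proposition~\ref{pwatkins}, we have ${h_y\ge h_w>100}$. If ${K_w=K_y}$, then ${|\Delta_y|\ge|\Delta_w|/4}$ by~\eqref{epsione}. Otherwise ${\rho(\Delta_y)\ge7}$, and~\eqref{egauss} gives ${|\Delta_y|\ge32\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17>8\cdot10^6}$. This proves item~\ref{isize}.

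In item~\ref{iindex} we have ${h_x>50}$. Suppose that ${K_x\ne K_y}$. Then ${g(\Delta_x)=1}$, so ${\omega(\Delta_x)\ge\rho(\Delta_x)\ge6}$, and Proposition~\ref{pgenera} shows that ${|D_x|>10^{20}}$. In particular ${h_x>100}$. From ${h_x\mid2^{\rho(\Delta_y)}}$ we now get ${\omega(\Delta_y)\ge7}$ and ${g(\Delta_y)\le h_y/h_x\le2}$. Hence ${|D_y|>10^{20}}$ as well, against the first item of Proposition~\ref{pgenera}.

In item~\ref{iequal} the numbers~$h_x$ and~$h_y$ divide each other, so the claim follows from item~\ref{iindex} and~\eqref{epsione}.
\end{proof}

\subsection{Denominators and isogenies}

Each singular modulus~$x$ of discriminant~$\Delta$ is $j(\tau_x)$ for a unique point
$$
\tau_x=\frac{b+\sqrt\Delta}{2a}
$$
such that $(a,b,c)$ is a reduced primitive positive form with ${b^2-4ac=\Delta}$. In particular, ${-a<b\le a}$ and ${|\Delta|\ge3a^2}$. Following~\cite{BGT26}, we call ${a=a(x)}$ the \textit{denominator} of~$x$, and say that it is a denominator for~$\Delta$. We call~$x$ \textit{dominant} if ${a=1}$ and \textit{subdominant} if ${a=2}$. The only dominant singular modulus of discriminant~$\Delta$ is the real number ${j\bigl((\Delta+\sqrt\Delta)/2\bigr)}$.

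Any~$\tau$ with ${j(\tau)=x}$ satisfies ${\Im\tau\le\Im\tau_x}$, and equality holds if ${\Im\tau\ge1}$. Thus the first coefficient~$a$ of a primitive positive form is a denominator as soon as ${2a\le|\Delta|^{1/2}}$.

\begin{lemma}
\label{lden}
Let ${|\Delta|\ge10^4}$.
\begin{enumerate}
\item\label{icount} Among the singular moduli of discriminant~$\Delta$, at most~$5$ have denominator less than~$4$, and at most~$96$ have denominator less than~$20$.
\item\label{ithree} If ${\Delta\equiv1\bmod3}$, then~$3$ is a denominator for~$\Delta$.
\item\label{itwo} If ${\Delta\not\equiv5\bmod8}$, then one of $2,4,8$ is a denominator for~$\Delta$.
\item\label{inotwo} If ${\Delta\equiv4\bmod32}$, then~$2$ is not a denominator for~$\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Writing ${b=2t+\Delta}$, we see that the number of reduced forms with given~$a$ is at most the number of roots of ${t^2+\Delta t+(\Delta^2-\Delta)/4}$ modulo~$a$. The latter number is multiplicative in~$a$, is at most~$a$, and is at most~$2$ when~$a$ is prime. For ${a=1,\ldots,19}$ this gives the bounds
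$$
1,\,2,\,2,\,4,\,2,\,4,\,2,\,8,\,9,\,4,\,2,\,8,\,2,\,4,\,4,\,16,\,2,\,18,\,2,
$$
and item~\ref{icount} follows by addition.

For item~\ref{ithree}, use the form ${(3,b,(b^2-\Delta)/12)}$, where ${b\in\{1,2\}}$ has the parity of~$\Delta$. For item~\ref{itwo}, use ${(2,1,(1-\Delta)/8)}$ if~$\Delta$ is odd. If ${\Delta=4\delta}$, consider the two numbers ${\beta\in\{0,1,2,3\}}$ having the parity of~$\delta$. The two values of ${\beta^2-\delta}$ are even and differ by~$4$ or~$8$. So one of them is $ac$ with ${a\in\{2,4,8\}}$ and~$c$ odd, and we use ${(a,2\beta,c)}$. Finally, in item~\ref{inotwo} a reduced form $(2,b,c)$ would have ${b=2}$ and ${4\mid c}$, and would not be primitive.
\end{proof}

Two singular moduli are \textit{$N$-isogenous} if they form a zero of the modular polynomial ${\Phi_N\in\Z[X,Y]}$. This relation is symmetric and is preserved by automorphisms. The numbers $N$-isogenous to $j(\tau)$ are
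\begin{equation}
\label{ehecke}
j\left(\frac{t\tau+k}{s}\right),\qquad s,t\in\Z_{>0},\quad k\in\Z,\quad st=N,\quad\gcd(s,t,k)=1;
\end{equation}
see \cite[\S11]{Co13}. For instance, a subdominant~$x$ is $2$-isogenous to its dominant conjugate $j(2\tau_x)$. If~$x$ and~$y$ are $N$-isogenous, then~\eqref{ehecke} gives ${\Im\tau_x\ge N^{-1}\Im\tau_y}$, that is,
\begin{equation}
\label{eisog}
a(x)\le N|\Delta_x/\Delta_y|^{1/2}a(y).
\end{equation}

The use of isogenies to follow denominators under conjugation comes from~\cite{BGT26}. One statement of this kind will cover all our needs.

\begin{lemma}
\label{ldescent}
Let $x,y$ be dominant singular moduli of discriminants $e_x^2\Delta$ and $e_y^2\Delta$, where ${|\Delta|\ge10^4}$, the integers $e_x,e_y$ are positive and coprime, and ${e_xe_y\le6}$. Then~$x$ and~$y$ are $e_xe_y$-isogenous. If~$\sigma$ is an automorphism such that ${a=a(x^\sigma)}$ is a power of a prime ${p\mid e_y}$ and ${1<a\le8}$, then ${a(y^\sigma)\ge4a}$.
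\end{lemma}

\begin{proof}
With ${\xi=(\Delta+\sqrt\Delta)/2}$ we have ${x=j(e_x\xi)}$ and ${y=j(e_y\xi)}$, whence the first claim. Put ${\tau=\tau_{x^\sigma}}$, a root of ${aT^2-bT+c}$. Then ${y^\sigma=j(\tau')}$, where ${\tau'=(t\tau+k)/s}$ and ${st=e_xe_y}$. Since ${\Im\tau'\ge100/(16\cdot6)>1}$, we can read off the denominator from the imaginary part:
$$
a(y^\sigma)=as^2/e_x^2.
$$
Suppose that ${p\mid t}$. The number $p\tau$ is a root of ${(a/p)T^2-bT+pc}$, which has discriminant~$\Delta_x$, and~$\tau'$ is its image under an integral matrix of determinant $e_xe_y/p$. So~$\tau'$ is a root of an integral quadratic polynomial of discriminant
$$
(e_xe_y/p)^2\Delta_x=(e_x^2/p)^2\Delta_y.
$$
This must be an integer multiple of~$\Delta_y$, which is false as ${p\nmid e_x}$. Therefore ${p\mid s}$, and the integer $as^2/e_x^2$ is divisible by $p^2a$.
\end{proof}

\subsection{Absolute values}

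Let~$x$ have discriminant~$\Delta$ and denominator~$a$, and put ${E=e^{\pi|\Delta|^{1/2}/a}}$, so that ${E\ge e^{\pi\sqrt3}>230}$. By \cite[Lemma~1]{BMZ13} and \cite[Corollary~5.3]{BFZ20}, for ${\Delta<-4}$ we have
\begin{equation}
\label{eabs}
\bigl||x|-E\bigr|\le2079,\qquad|x|\ge700|\Delta|^{-3}.
\end{equation}
Hence ${E/(6|\Delta|^3)\le|x|\le11E}$; for the lower bound, use the first inequality if ${E\ge4158}$ and the second otherwise. Setting
$$
\lambda(x)=\frac{\log|x|}{\pi|\Delta_x|^{1/2}},
$$
we see that $\lambda(x)$ differs from $1/a$ by at most ${\log(6|\Delta|^3)/(\pi|\Delta|^{1/2})}$. Thus
\begin{equation}
\label{elambda}
\left|\lambda(x)-\frac1{a(x)}\right|\le\eps,\qquad\text{with}\quad
\eps=\begin{cases}
0.006&\text{if }|\Delta_x|\ge8\cdot10^6,\\
0.002&\text{if }|\Delta_x|\ge2\cdot10^8.
\end{cases}
\end{equation}

We end with an observation of Riffaut \cite[Lemma~2.6]{Ri19}.

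\begin{lemma}
\label{lpowers}
If ${x\ne x'}$ are conjugate singular moduli, then $x/x'$ is not a root of unity.
\end{lemma}

\begin{proof}
We may conjugate to make~$x$ dominant. Then ${a(x')\ge2}$, so that ${T=e^{\pi|\Delta_x|^{1/2}/2}>230}$. By~\eqref{eabs}, ${|x|\ge T^2-2079>T+2079\ge|x'|}$.
\end{proof}

\section{Proof of Theorem~\ref{thquot}}
\label{squot}

We prove the theorem in a slightly wider form.

\begin{proposition}
\label{pquot}
Let ${x\ne x'}$ and ${y\ne y'}$ be two pairs of conjugate singular moduli, with~$x$ or~$y$ large. If~\eqref{equot} holds with ${m,n>0}$, then ${x=y}$ and ${x'=y'}$. Consequently, if it holds with non-zero $m,n$ of any signs, then ${\{x,x'\}=\{y,y'\}}$.
\end{proposition}

Let ${m,n>0}$. For every automorphism~$\sigma$, relation~\eqref{equot} gives
\begin{equation}
\label{ekappa}
\lambda(x^\sigma)-\lambda(x'^\sigma)=\kappa\bigl(\lambda(y^\sigma)-\lambda(y'^\sigma)\bigr),\qquad
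\kappa=\frac{n|\Delta_y|^{1/2}}{m|\Delta_x|^{1/2}}>0.
\end{equation}
We have two symmetries at our disposal. We may exchange the two pairs, which replaces~$\kappa$ by $1/\kappa$. We may also \textit{invert} the relation, which exchanges $x,y$ with $x',y'$ and preserves~$\kappa$. In this section ${\eps=0.006}$, a value which is admissible in~\eqref{elambda} for every large singular modulus by Corollary~\ref{clarge}.

The first two subsections adapt \cite[Section~4]{BGT26}. The reduction in the second one was used earlier by Faye and Riffaut~\cite{FR18}.

\subsection{Equal discriminants}
\label{ssequal}

We begin with a lemma in which the discriminants may still differ.

\begin{lemma}
\label{ldicho}
Suppose that~$x$ and~$y$ are both large and that ${\kappa\le1}$. If~$x^\sigma$ is dominant, then either~$y^\sigma$ is dominant, or
\begin{equation}
\label{eexcept}
a(x'^\sigma)=a(y^\sigma)=2\quad\text{and}\quad a(y'^\sigma)>4.
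\end{equation}
\end{lemma}

\begin{proof}
As $x'^\sigma$ is not dominant, both sides of~\eqref{ekappa} are positive. Replacing~$\kappa$ by~$1$ and using~\eqref{elambda}, we get
$$
1+\frac1{a(y'^\sigma)}\le\frac1{a(x'^\sigma)}+\frac1{a(y^\sigma)}+4\eps.
$$
If~$y^\sigma$ is not dominant, both denominators on the right must equal~$2$, because ${1/2+1/3+4\eps<1}$. Then ${1/a(y'^\sigma)\le4\eps<1/4}$.
\end{proof}

Now let ${\Delta_x=\Delta_y}$. Both~$x$ and~$y$ are large, and we may assume that ${\kappa\le1}$. Apply the lemma to the inverted relation: when $x'^\sigma$ is dominant, $y'^\sigma$ is dominant or subdominant. So~$x'$ and~$y'$ are equal or $2$-isogenous, and by~\eqref{eisog} we have ${a(y'^\sigma)\le2a(x'^\sigma)}$ for every~$\sigma$. This excludes~\eqref{eexcept}. Hence~$y^\sigma$ is dominant whenever~$x^\sigma$ is, which means that ${x=y}$. By inversion, ${x'=y'}$.

\subsection{Distinct discriminants: a reduction}

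Let ${\Delta_x\ne\Delta_y}$; we must reach a contradiction. We may assume that~$x$ is large. If~$\sigma$ fixes~$y$ and~$y'$, then ${(x^\sigma/x'^\sigma)^m=(x/x')^m}$, so ${x^\sigma=x}$ by Subsection~\ref{ssequal}. Thus ${x\in L_y}$. It follows that~$y$ is large, and the same argument gives ${y\in L_x}$. By item~\ref{iequal} of Corollary~\ref{clarge}, after exchanging the pairs if necessary,
$$
\Delta_x=\Delta\equiv1\bmod8,\qquad\Delta_y=4\Delta.
$$

\subsection{Discriminants $\Delta$ and $4\Delta$}

By Lemma~\ref{lden}, the number~$2$ is not a denominator for~$4\Delta$. So~\eqref{eexcept} cannot occur, whichever pair is taken first. Lemma~\ref{ldicho} therefore provides an automorphism making both~$x$ and~$y$ dominant, and, by inversion, another one making both~$x'$ and~$y'$ dominant. Conjugating, we may assume that~$x$ and~$y$ themselves are dominant.

By Lemma~\ref{ldescent}, the singular moduli~$x'$ and~$y'$ are $2$-isogenous, and~\eqref{eisog} gives ${a(x')\le a(y')}$. Hence ${\lambda(x)-\lambda(x')\le\lambda(y)-\lambda(y')+4\eps}$. Since ${\lambda(y)-\lambda(y')\ge1/2-2\eps}$, we obtain
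\begin{equation}
\label{ekappabound}
\kappa\le1+\frac{4\eps}{1/2-2\eps}<1.05.
\end{equation}

We claim that some~$\sigma$ satisfies
\begin{equation}
\label{egood}
a(x^\sigma)=2,\qquad a(x'^\sigma)\ge3.
\end{equation}
Let ${\phi\in\Gal(R_x/K_x)}$ correspond to an ideal of norm~$2$. The subdominant conjugates of~$x$ are $x^\phi$ and $x^{\phi^{-1}}$, and by~\eqref{esplit} the order of~$\phi$ exceeds~$4$. Write ${x'=x^\theta}$ with ${1\ne\theta\in\Gal(R_x/K_x)}$. If~\eqref{egood} fails for ${\sigma=\phi}$, then ${\theta\phi\in\{1,\phi,\phi^{-1}\}}$, so ${\theta\in\{\phi^{-1},\phi^{-2}\}}$. If it fails for ${\sigma=\phi^{-1}}$, then likewise ${\theta\in\{\phi,\phi^2\}}$. These two sets are disjoint, which proves the claim.

For such~$\sigma$, Lemma~\ref{ldescent} gives ${a(y^\sigma)\ge8}$. Now~\eqref{ekappa} and~\eqref{ekappabound} imply
$$
0.15<\frac12-\frac13-2\eps\le1.05\left(\frac18+2\eps\right)<0.15.
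$$
This contradiction proves Proposition~\ref{pquot}, and with it Theorem~\ref{thquot}.\qed

\section{Proof of Theorem~\ref{thmain}}
\label{smain}

Suppose that $x,y,z$ and $m,n,r$ satisfy the hypothesis of the theorem, but that one of the three discriminants is at least $10^{10}$ in absolute value.

\subsection{The discriminants}

The following lemma applies to the three singular moduli taken in any order.

\begin{lemma}
\label{lswap}
If~$y$ or~$z$ is large, then every automorphism fixing~$x$ either fixes both~$y$ and~$z$ or exchanges them.
\end{lemma}

\begin{proof}
If ${x^\sigma=x}$, then ${(y/y^\sigma)^n=(z^\sigma/z)^r}$. By Lemma~\ref{lpowers}, either~$\sigma$ fixes both~$y$ and~$z$, or it moves both. In the second case ${\{y,y^\sigma\}=\{z,z^\sigma\}}$ by Proposition~\ref{pquot}, and we conclude because ${y\ne z}$.
\end{proof}

We claim that two of $x,y,z$ are large and conjugate to each other. One of the three, say~$z$, is large, and we may assume that it is conjugate neither to~$x$ nor to~$y$. No automorphism then exchanges~$z$ with~$x$ or~$y$, so the lemma gives ${z\in\Q(x)=\Q(y)}$. In particular,~$x$ and~$y$ are large. If they were not conjugate, the lemma would also give ${\Q(z)=\Q(x)}$. By Corollary~\ref{clarge}, any two of the three discriminants would then have ratio $4^{\pm1}$, which is absurd. The claim follows.

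We rename the singular moduli so that \textit{$y$ and~$z$ are large and conjugate}, and we conjugate the triple so that \textit{$x$ is dominant}. Since ${x^m\in L_y}$, Lemma~\ref{lpowers} shows that ${x\in L_y}$. By Lemma~\ref{lswap}, the degree of~$y$ over $\Q(x)$ is at most~$2$, so ${h_y\le2h_x}$. Corollary~\ref{clarge} now gives coprime $e_x,e_y$ with
\begin{equation}
\label{ediscs}
\Delta_x=e_x^2\Delta,\quad\Delta_y=\Delta_z=e_y^2\Delta,\quad\Psi(e_x,\Delta)=1,\quad\Psi(e_y,\Delta)=\frac{h_y}{h_x}\le2.
\end{equation}
By~\eqref{epsione},~\eqref{epsitwo} and coprimality, ${e_xe_y\le6}$. Hence ${|\Delta|\ge10^{10}/36>2\cdot10^8}$. Thus~$h_x$ and~$h_y$ exceed $100$, and from now on we use~\eqref{elambda} with ${\eps=0.002}$.

\subsection{The exponents}

Compose complex conjugation with the element of $\Gal(R_y/K_y)$ that takes~$\bar y$ to~$z$. The resulting automorphism~$\iota$ takes~$y$ to~$z$ and is non-trivial on~$K_y$. By~\eqref{edihedral}, it takes~$z$ back to~$y$. As it fixes $x^my^nz^r$, we have
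$$
(x/x^\iota)^m=(z/y)^{n-r}.
$$
If ${n\ne r}$, then ${x^\iota\ne x}$ by Lemma~\ref{lpowers}, and Proposition~\ref{pquot} gives ${x\in\{y,z\}}$, which is false. Therefore ${n=r}$ and, using Lemma~\ref{lpowers} once more,
\begin{equation}
\label{eiota}
x^\iota=x,\qquad y^\iota=z,\qquad z^\iota=y.
\end{equation}

Put ${\mu(\sigma)=\lambda(y^\sigma)+\lambda(z^\sigma)}$. Since $x^m(yz)^n$ is rational, there are real constants ${\kappa\ne0}$ and~$\gamma$ such that
\begin{equation}
\label{eline}
\lambda(x^\sigma)=\kappa\mu(\sigma)+\gamma\qquad\text{for every automorphism }\sigma.
\end{equation}

We show that ${\kappa>0}$ by a counting argument like that of \cite[Section~5]{BGT26}. By Lemma~\ref{lden}, fewer than $5\%$ of the elements ${\sigma\in\Gal(R_y/\Q)}$ have ${a(x^\sigma)<4}$, and similarly for~$y$ and~$z$. So some~$\sigma$ makes all three denominators at least~$4$. Suppose that ${\kappa<0}$, and let ${M=\max\{1,|\kappa|\}}$. Evaluating
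$$
\gamma=\lambda(x^\sigma)+|\kappa|\lambda(y^\sigma)+|\kappa|\lambda(z^\sigma)
$$
at this~$\sigma$ gives ${\gamma\le M(3/4+3\eps)}$. Evaluating it at a~$\sigma$ for which a singular modulus with coefficient~$M$ becomes dominant gives ${\gamma\ge M(1-3\eps)}$. These bounds are incompatible.

\subsection{The denominators}

Since~$x$ is dominant, $\lambda(x^\sigma)$ is maximal at ${\sigma=1}$. By~\eqref{eline}, so is $\mu(\sigma)$. Let us deduce that~$y$ or~$z$ is dominant.

Suppose not, and choose~$\sigma$ with~$y^\sigma$ dominant. Then
\begin{equation}
\label{emax}
1+\frac1{a(z^\sigma)}\le\frac1{a(y)}+\frac1{a(z)}+4\eps,
\end{equation}
which forces ${a(y)=a(z)=2}$. So~$y$ and~$z$ are $2$-isogenous to one and the same singular modulus of their discriminant, and this remains true for~$y^\sigma$ and~$z^\sigma$. Two applications of~\eqref{eisog} give ${a(z^\sigma)\le4}$, contradicting~\eqref{emax}.

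As~$y$ and~$z$ play the same role, we may assume that \textit{$y$ is dominant}. Then~$x$ and~$y$ are real, so ${x\in R_y\cap\R=\Q(y)}$. On the other hand ${y\notin\Q(x)}$ by~\eqref{eiota}. Hence ${h_y>h_x}$, and~\eqref{ediscs} shows that ${\Psi(e_y,\Delta)=2}$.

By~\eqref{epsitwo} and~\eqref{epsione}, either ${3\mid e_y}$ and ${\Delta_x\equiv1\bmod3}$, or ${2\mid e_y}$ and ${\Delta_x=\Delta\not\equiv5\bmod8}$. In both cases Lemma~\ref{lden} provides an automorphism~$\sigma_1$ such that ${a=a(x^{\sigma_1})}$ is a power of a prime dividing~$e_y$, with
$$
1<a\le8.
$$
By~\eqref{eiota} we have ${x^{\iota\sigma_1}=x^{\sigma_1}}$ and ${y^{\iota\sigma_1}=z^{\sigma_1}}$. So Lemma~\ref{ldescent} applies both to~$\sigma_1$ and to~$\iota\sigma_1$, and gives
$$
a(y^{\sigma_1})\ge4a,\qquad a(z^{\sigma_1})\ge4a.
$$
Finally, since ${h_x>96}$, Lemma~\ref{lden} provides~$\sigma_2$ with ${a(x^{\sigma_2})\ge20}$.

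\subsection{Completing the proof}

By~\eqref{elambda},
$$
\mu(1)\ge1-2\eps,\qquad\mu(\sigma_2)\ge-2\eps,\qquad\mu(\sigma_1)\le\frac1{2a}+2\eps.
$$
Put ${t=1/(2a)+4\eps}$, so that ${0<t<1}$ and ${\mu(\sigma_1)\le t\mu(1)+(1-t)\mu(\sigma_2)}$. As ${\kappa>0}$, relation~\eqref{eline} transfers this inequality to the conjugates of~$x$:
$$
\frac1a-\eps\le\lambda(x^{\sigma_1})\le t\lambda(x)+(1-t)\lambda(x^{\sigma_2})\le t+\frac{1-t}{20}+\eps.
$$
Substituting the value of~$t$, we arrive at
$$
\frac{0.525}{a}\le0.05+5.8\eps=0.0616.
$$
But ${a\le8}$, so the left-hand side exceeds $0.065$. This contradiction proves Theorem~\ref{thmain}.\qed

{\footnotesize

\begin{thebibliography}{99}

\bibitem{ABP15}
B.~Allombert, Yu.~Bilu and A.~Pizarro-Madariaga, \emph{CM-points on straight lines}, in: Analytic Number Theory, Springer, 2015, 1--18.

\bibitem{An98}
Y.~Andr\'e, \emph{Finitude des couples d'invariants modulaires singuliers sur une courbe alg\'ebrique plane non modulaire}, J. Reine Angew. Math. \textbf{505} (1998), 203--208.

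\bibitem{BFZ20}
Yu.~Bilu, B.~Faye and H.~Zhu, \emph{Separating singular moduli and the primitive element problem}, Q. J. Math. \textbf{71} (2020), 1253--1280. Numbering as in arXiv:1903.07126.

\bibitem{BGT26}
Yu.~Bilu, S.~Gun and E.~Tron, \emph{Effective multiplicative independence of three singular moduli}, Algebra Number Theory \textbf{20} (2026), no.~6, doi:10.2140/ant.2026.20.1073. Numbering as in arXiv:2207.05183.

\bibitem{BLP16}
Yu.~Bilu, F.~Luca and A.~Pizarro-Madariaga, \emph{Rational products of singular moduli}, J. Number Theory \textbf{158} (2016), 397--410.

\bibitem{BMZ13}
Yu.~Bilu, D.~Masser and U.~Zannier, \emph{An effective ``theorem of Andr\'e'' for CM-points on a plane curve}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 145--152.

\bibitem{Co13}
D.~A.~Cox, \emph{Primes of the form $x^2+ny^2$}, 2nd ed., Wiley, 2013.

\bibitem{Ed98}
B.~Edixhoven, \emph{Special points on the product of two modular curves}, Compositio Math. \textbf{114} (1998), 315--328.

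\bibitem{EKN20}
A.-S.~Elsenhans, J.~Kl\"uners and F.~Nicolae, \emph{Imaginary quadratic number fields with class groups of small exponent}, Acta Arith. \textbf{193} (2020), 217--233. Numbering as in arXiv:1803.02056.

\bibitem{FR18}
B.~Faye and A.~Riffaut, \emph{Fields generated by sums and products of singular moduli}, J. Number Theory \textbf{192} (2018), 37--46.

\bibitem{Fo20}
G.~Fowler, \emph{Triples of singular moduli with rational product}, Int. J. Number Theory \textbf{16} (2020), 2149--2166.

\bibitem{Fo23}
G.~Fowler, \emph{Equations in three singular moduli: the equal exponent case}, J. Number Theory \textbf{243} (2023), 256--297.

\bibitem{PT17}
J.~Pila and J.~Tsimerman, \emph{Multiplicative relations among singular moduli}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 1357--1382.

\bibitem{Ri19}
A.~Riffaut, \emph{Equations with powers of singular moduli}, Int. J. Number Theory \textbf{15} (2019), 445--468.

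\bibitem{Ta51}
T.~Tatuzawa, \emph{On a theorem of Siegel}, Jap. J. Math. \textbf{21} (1951), 163--178.

\bibitem{Vo07}
J.~Voight, \emph{Quadratic forms that represent almost the same primes}, Math. Comp. \textbf{76} (2007), 1589--1617.

\bibitem{Wa04}
M.~Watkins, \emph{Class numbers of imaginary quadratic fields}, Math. Comp. \textbf{73} (2004), 907--938.

\bibitem{We73}
P.~J.~Weinberger, \emph{Exponents of the class groups of complex quadratic fields}, Acta Arith. \textbf{22} (1973), 117--124.

\end{thebibliography}

}

\end{document}
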